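\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{The exact size of small sets containing any pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of dimension functions $(h,g)$ for which a set $E\subseteq\R^N$ of zero $h$-Hausdorff measure and zero $g$-packing measure can contain every finite pattern of polynomial maps $\R^M\to\R^N$ of rank at least $k$. The set can be taken perfect.

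Exactly the same pairs admit an $F_\sigma$ set containing every countable pattern of real-analytic maps of rank at least $k$. This settles the two cases left open by Molter and Yavicoli, vector valued and countable polynomial patterns. For smooth maps the countable statement is false.

We also show that, for patterns with $n$ terms, the only restriction on the dimensions of $E$ is $\dim_HE+(n-1)\dim_PE\ge nN-k$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the integers, largeness forces structure: a set of positive density contains long arithmetic progressions \cite{Sz} and polynomial progressions \cite{BL}. On the real line, Hausdorff dimension alone decides much less. Keleti \cite{Kel} constructed compact sets of dimension one with no similar copy of a given triple, while Erd\H{o}s and Kakutani \cite{EK} found a perfect null set containing a similar copy of every finite set.

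Davies, Marstrand and Taylor \cite{DMT} showed that sets of the second kind can be extremely thin. For any dimension function $h$ they built a closed $\cH^h$-null subset of $\R$ any finitely many affine copies of which have a common point, and an $F_\sigma$ set with the same property for countably many copies. Keleti, Nagy and Shmerkin \cite{KNS} gave a version of the first result in $\R^N$.

The closest work to ours is that of Molter and Yavicoli \cite{MY}. Say that $E$ contains the pattern $(f_i)$ if $\bigcap_if_i^{-1}(E)\ne\emptyset$. They treat families of maps that become bilipschitz after one of countably many changes of variable, and deduce that for every $h$ some perfect $\cH^h$-null set $E\subseteq\R$ contains every finite pattern of non-constant real polynomials. They leave open the case of vector valued polynomials \cite[Remark 3.10]{MY} and that of countably many polynomials, even in $\R$ \cite[Remark 4.5]{MY}. Later work has studied patterns in thick sets \cite{Yav} and in random sets \cite{SS,KMY}, and large sets that avoid infinite polynomial patterns \cite{BY}. We know of no later treatment of these two cases.

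In this paper we settle both, and we find exactly how small the set can be, in the sense of Hausdorff and packing measure simultaneously. Let $1\le k\le N$, let $h$ and $g$ be dimension functions, and put $\varphi(r)=\max\{1,\sup_{r\le\rho\le1}g(\rho)/\rho^N\}$. We prove that there is a perfect set $E\subseteq\R^N$ with $\cH^h(E)=\cP^g(E)=0$ containing every finite pattern of polynomial maps of rank at least $k$, in any number of variables, \emph{if and only if}
\begin{equation}\label{eq:adm}
\liminf_{r\to0}\ \frac{h(r)}{r^N}\,\sup_{0<\rho\le r}\rho^k\varphi(\rho)^n=0\qquad\text{for every }n\in\N
\end{equation}
(see Theorem \ref{thm:main}). If packing measure is ignored, the condition becomes $\liminf_{r\to0}h(r)/r^{N-k}=0$. Thus every $h$ is possible for polynomial maps $\R^N\to\R^N$ whose Jacobian is not identically zero, and the threshold for all non-constant polynomial maps is $r^{N-1}$. The construction applies to a general class of maps, which includes those of \cite{MY} (see Theorem \ref{thm:general} and Remark \ref{rem:MY}).

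For patterns with a given number $n$ of terms we show that the inequality $\dim_HE+(n-1)\dim_PE\ge nN-k$ is sharp in its whole range (see Theorem \ref{thm:range}). The least possible packing dimension is therefore $N-k/n$. The packing measure in that dimension can be $\sigma$-finite precisely when $n$ divides $k$ (see Theorem \ref{thm:endpoint}). Packing dimension bounds of this type were known for special families of affine patterns \cite{KNS,Th,CKVW,SS}.

For infinite patterns, we prove that \eqref{eq:adm} is also necessary and sufficient for the existence of an $F_\sigma$ set, null for both measures, that contains every countable pattern of real-analytic maps of rank at least $k$ (see Theorem \ref{thm:analytic}). More generally, it is enough that the singular set of each map has less than full packing dimension (see Theorem \ref{thm:countable}). Proposition \ref{prop:limits} shows that neither the finite nor the countable theorem survives a natural weakening of its hypotheses on the maps.

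The idea of reserving different scales for different maps is due to \cite{DMT}. Its description by binary digits is in \cite{KNS}, and we obtain closed sets by sending the pieces to infinity, as in \cite{KNS,MY}. Our lower bounds adapt the product inequalities of Tricot \cite{Tr} and Howroyd \cite{How}, and the avoidance of singular sets is in the spirit of Schmidt's game \cite{Sch}. The main new point is the distribution of the scales. It needs no changes of variable, it lets maps with unbounded distortion enter one after another, and it is economical enough to meet the lower bounds.

\section{Definitions and notations}

The integers $1\le k\le N$ are fixed throughout, and $\N=\{1,2,\dots\}$. We use the maximum norm in every Euclidean space; another norm would only change constants. We write $B(x,r)$ for the closed ball, $|A|$ for outer Lebesgue measure, and $\cN(A,r)$ for the least number of balls of radius $r$ that cover $A$.

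A \emph{dimension function} is a non-decreasing, right continuous $h:[0,\infty)\to[0,\infty)$ that vanishes only at $0$. The associated Hausdorff measure is $\cH^h$.

\begin{definition}
Let $g$ be a dimension function. Put
\[
\cP_0^g(A)=\lim_{\delta\to0}\ \sup\sum_lg(r_l),
\]
where the supremum is over families of disjoint balls $B(x_l,r_l)$ with $x_l\in A$ and $0<r_l\le\delta$. The \emph{packing measure} is $\cP^g(A)=\inf\{\sum_j\cP_0^g(A_j):A\subseteq\bigcup_jA_j\}$.
\end{definition}

The powers $r^s$ give the Hausdorff and packing dimensions $\dim_H$ and $\dim_P$. A set with $\dim_P<M$ is a countable union of bounded sets of upper box dimension less than $M$ \cite[Chapter 5]{Mat}. For $0<r\le1$ we write
\[
\varphi(r)=\max\Big\{1,\sup_{r\le\rho\le1}\frac{g(\rho)}{\rho^N}\Big\},\qquad
\Phi_n(r)=\sup_{0<\rho\le r}\rho^k\varphi(\rho)^n\in(0,\infty].
\]
The pair $(h,g)$ is \emph{admissible} if \eqref{eq:adm} holds, that is, if $\liminf_{r\to0}h(r)\Phi_n(r)/r^N=0$ for every $n$.

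\begin{definition}
A \emph{pattern} is a finite or countable family of maps $f_i:\Omega\to\R^N$ with a common domain $\Omega\subseteq\R^M$, where $M\ge1$ is arbitrary. A set $E$ \emph{contains} it if there is $t\in\Omega$ with $f_i(t)\in E$ for all $i$.

The pattern is \emph{polynomial} if $\Omega=\R^M$ and the $f_i$ are polynomial maps. It is \emph{analytic} if $\Omega$ is open and connected and the $f_i$ are real-analytic. In both cases it has \emph{rank at least $k$} if each $f_i$ has a differential of rank at least $k$ at some point. A \emph{pattern of translations} is one of the form $f_i(t)=(t,0)+x_i$, with $t\in\R^k$ and $x_i\in\R^N$.
\end{definition}

Rank at least $1$ simply means that no $f_i$ is constant. The next notion is a local form of the Lipschitz quotient maps of \cite{BJLPS}.

\begin{definition}
Let $L\ge1$. A map $F$ with values in $\R^k$ is \emph{$L$-regular} on a ball $B$ if
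\[
B(F(t),\rho/L)\subseteq F(B(t,\rho))\subseteq B(F(t),L\rho)\qquad\text{whenever }B(t,\rho)\subseteq B.
\]
A map $f$ with values in $\R^N$ is \emph{$(k,L)$-regular} on $B$ if $\pi\circ f$ is $L$-regular on $B$ for one of the coordinate projections $\pi:\R^N\to\R^k$. If $f$ is defined on an open set, its \emph{singular set} $Z_k(f)$ consists of the points that are not the centre of any ball on which $f$ is $(k,L)$-regular for some $L$.
\end{definition}

Regularity persists when the ball is made smaller or $L$ larger. By invariance of domain, an $L$-bilipschitz map from a ball of $\R^N$ into $\R^N$ is $L$-regular. Submersions are the other basic example.

\begin{lemma}\label{lem:subm}
Let $F$ be a $C^1$ map from a neighbourhood of a ball $B\subseteq\R^M$ to $\R^k$. Suppose that $R:\R^k\to\R^M$ is linear, $\|R\|\le L/2$, and that $\|DF\|\le L$ and $\|DF\,R-I\|\le\frac12$ on $B$. Then $F$ is $L$-regular on $B$. In particular, if $f$ is $C^1$, then $Z_k(f)\subseteq\{t:\operatorname{rank}Df(t)<k\}$.
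\end{lemma}

\begin{proof}
The second inclusion in the definition is the mean value inequality. For the first, let $B(t,\rho)\subseteq B$ and $\|y-F(t)\|\le\rho/L$. The map $z\mapsto z+y-F(t+Rz)$ is a $\frac12$-contraction of $B(0,2\rho/L)$ into itself. Its fixed point satisfies $F(t+Rz)=y$ and $\|Rz\|\le\rho$.
\end{proof}

\begin{lemma}\label{lem:cover}
If $E\subseteq\R^N$ has $\sigma$-finite $\cP^g$ measure, then $E$ is covered by countably many compact sets $A_j$ with
\[
\cN(A_j,r)\le C_j\,r^{-N}/\varphi(r)\qquad(0<r\le1).
\]
\end{lemma}

\begin{proof}
We can cover $E$ by countably many bounded sets $A$ with $\cP^g_0(A)<\infty$. For small $\rho$, a maximal family of disjoint balls of radius $\rho$ centred in $A$ has at most $C/g(\rho)$ members, and the tripled balls cover $A+B(0,\rho)$. Hence $|A+B(0,\rho)|\le C\rho^N/g(\rho)$, and after enlarging $C$ this holds for all $\rho\le1$. The left side is bounded and non-decreasing in $\rho$, so $|A+B(0,r)|\le C/\varphi(r)$. Finally, $\cN(\overline A,r)=\cN(A,r)\le r^{-N}|A+B(0,r)|$.
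\end{proof}

\section{Finite intersections and finite patterns}

We first construct small perfect sets for general regular maps. We then specialise to polynomials and prove that the result is optimal.

\subsection{Small perfect sets with a finite intersection property}

For $S\subseteq\N$ let
\[
K(S)=\Big\{z+\sum_{u\in\N\setminus S}\varepsilon_u2^{-u}:z\in\Z,\ \varepsilon_u\in\{0,1\}\Big\},\qquad
Y(S)=\bigcup_\pi\pi^{-1}\big(K(S)^k\big),
\]
where $\pi$ runs over the coordinate projections $\R^N\to\R^k$. The set $Y(S)$ is closed, and it has no isolated points if $\N\setminus S$ is infinite. By the \emph{digit} of $x\in\R$ at position $u$ we mean $\lfloor2^ux\rfloor\bmod2$. If these digits vanish for all $u\in S$, then $x\in K(S)$.

\begin{lemma}\label{lem:size}
Let $\sigma(u)=\#(S\cap[1,u])$.
\begin{enumerate}[\rm(a)]
\item If $\liminf_{u\to\infty}2^{Nu-k\sigma(u)}h(2^{-u})=0$, then $\cH^h(Y(S))=0$.
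\item If $\lim_{u\to\infty}2^{Nu-k\sigma(u)}g(2^{-u})=0$, then $\cP^g(Y(S))=0$.
\end{enumerate}
Neither hypothesis is affected by removing finitely many elements from $S$.
\end{lemma}

\begin{proof}
Let $K_0$ be the part of $K(S)$ given by $z=0$. Then $Y(S)$ is a countable union of isometric copies of $X=K_0^k\times[0,1]^{N-k}$. Fixing the first $u$ binary coefficients of every coordinate writes $X$ as a union of $2^{Nu-k\sigma(u)}$ cylinders of diameter at most $2^{-u}$. This gives (a).

Let $\mu$ be the probability measure on $X$ obtained by choosing the free coefficients independently and uniformly. If $x\in X$ and $2^{-u-1}\le r<2^{-u}$, then $B(x,r)$ contains a cylinder of level $u+1$, so $\mu(B(x,r))\ge2^{-N}2^{-Nu+k\sigma(u)}$. Under the hypothesis of (b) it follows that $g(r)/\mu(B(x,r))\to0$ uniformly in $x\in X$. Summing over disjoint balls gives $\cP_0^g(X)=0$.
\end{proof}

\begin{definition}
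A \emph{schedule} is a sequence of \emph{blocks} of integers $I_j=(a_j,b_j]$, $j\in\N$, with integer endpoints $0\le a_j<b_j\le a_{j+1}$ and $a_{j+1}-b_j\to\infty$, together with an \emph{owner} $o_j\in\N$ for each block. It has \emph{long gaps} if $\limsup_ja_{j+1}/b_j=\infty$. For $i,J\in\N$ we put
\[
S_i^J=\bigcup\{I_j:j\ge J,\ o_j=i\},\qquad Y_i^J=Y(S_i^J),\qquad\sigma_i(u)=\#(S_i^1\cap[1,u]).
\]
\end{definition}

The $i$-th map of a pattern will be steered into some $Y_i^J$ during the blocks owned by $i$. The next lemma chooses the blocks. Short blocks, handed out in turn, take care of packing measure, and occasional very long blocks take care of Hausdorff measure.

\begin{lemma}\label{lem:schedule}
If $(h,g)$ is admissible, there is a schedule with long gaps such that $\cH^h(Y_i^J)=\cP^g(Y_i^J)=0$ for all $i$ and $J$.
\end{lemma}

\begin{proof}
For integers $u\ge0$ and $m\ge1$ put
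\[
p(u)=\log_2\varphi(2^{-u}),\qquad q_m(u)=\sup_{v\ge u}\Big(p(v)-\frac{v-u}{2m+2}\Big),
\]
where $v$ is an integer. The function $p$ is non-negative and non-decreasing. Admissibility implies that every $\Phi_n$ is finite near $0$, so $p(u)=o(u)$. Consequently $p(u)\le q_m(u)=o(u)$ for each $m$. We also have
\begin{equation}\label{eq:good}
\liminf_{u\to\infty}h(2^{-u})\,2^{(N-k)u+Dq_m(u)}=0\qquad\text{for all }m\in\N,\ D>0.
\end{equation}
Indeed, for an integer $n\ge\max\{D,k(2m+2)\}$,
\[
Dq_m(u)\le nq_m(u)\le\sup_{v\ge u}\big(np(v)-k(v-u)\big)\le ku+\log_2\Phi_n(2^{-u}).
\]
So if $2^{-u}\le r<2^{-u+1}$, the quantity in \eqref{eq:good} is at most $2^Nh(r)\Phi_n(r)/r^N$, and \eqref{eq:good} follows from admissibility.

Fix a sequence $\nu_m\le m$ that takes every value in $\N$ infinitely often. Stage $m$ of the construction will fill an interval $(v_m,v_{m+1}]$, starting from $v_1=0$. Given $v_m$, and a large integer $u$, consider
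\[
T=\lceil q_m(u)\rceil+3,\qquad w=v_m+2m^2T.
\]
Then $(m+1)w\le C+2m^2(m+1)q_m(u)$, with $C$ independent of $u$. By \eqref{eq:good} and $q_m(u)=o(u)$, we can choose $u$ so that
\begin{equation}\label{eq:choice}
(m+1)w<u\qquad\text{and}\qquad h(2^{-u})\,2^{(N-k)u+k(m+1)w}\le1/m.
\end{equation}
Call the resulting values of $u,T,w$ respectively $v_{m+1},T_m,w_m$.

Cut $(v_m,w_m]$ into $mT_m$ intervals of length $2m$. Their right halves are blocks, with owners $1,\dots,m,1,\dots,m,\dots$ in cyclic order. The last block of the stage is $((m+1)w_m,v_{m+1}]$, with owner $\nu_m$. Every block of stage $m$ is preceded by a gap of length at least $m$, and the last of these gaps is $(w_m,(m+1)w_m]$. So we have a schedule with long gaps.

\smallskip\noindent\textbf{Claim 1.} $\cH^h(Y_i^J)=0$.

If $\nu_m=i$ and $u=v_{m+1}$, then $\sigma_i(u)\ge u-(m+1)w_m$. By \eqref{eq:choice}, $2^{Nu-k\sigma_i(u)}h(2^{-u})\le1/m$. This happens for infinitely many $m$, so Lemma \ref{lem:size}(a) applies.

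\smallskip\noindent\textbf{Claim 2.} $\cP^g(Y_i^J)=0$.

Let $m\ge i$. Then $\sigma_i(w_m)\ge mT_m\ge q_m(v_{m+1})+3m$. For $w_m\le v\le v_{m+1}$ this gives $\sigma_i(v)\ge p(v)+3m$. In $(v_{m+1},w_{m+1}]$ the owner $i$ receives $m+1$ positions in each period of length $2(m+1)^2$. So for $v_{m+1}\le v\le w_{m+1}$,
\[
\sigma_i(v)\ge q_m(v_{m+1})+3m+\frac{v-v_{m+1}}{2m+2}-(m+1)\ge p(v)+2m-1.
\]
Hence $\sigma_i(v)-p(v)\to\infty$. Since $2^{Nv-k\sigma_i(v)}g(2^{-v})\le2^{p(v)-\sigma_i(v)}$, Lemma \ref{lem:size}(b) applies.
\end{proof}

Because the gaps grow, they eventually absorb any fixed amount of distortion.

\begin{lemma}\label{lem:step}
For any schedule there are positive numbers $\lambda_j,r_j,\rho_j$, defined for $j\ge j_0$, such that:
\begin{enumerate}[\rm(1)]
\item $\lambda_j\ge1$ is non-decreasing and unbounded, and $r_{j+1}\le\rho_j\le r_j/2$;
\item $\log_2(1/r_j)=(1+o(1))a_j$ and $\log_2(1/\rho_j)=(1+o(1))b_j$;
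\item if $F$ is $\lambda_j$-regular on a ball $B'$ of radius $r_j$, then $B'$ contains a ball of radius $\rho_j$ on which every coordinate of $F$ has digit $0$ at every position of $I_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_j=\min_{l\ge j}(a_l-b_{l-1})$, which is non-decreasing and unbounded, and set
\[
\lambda_j=\min\{j,2^{(\gamma_j-3)/2}\},\qquad r_j=2\lambda_j2^{-a_j},\qquad\rho_j=2^{-b_j-2}/\lambda_j.
\]
Take $j_0\ge2$ with $\lambda_{j_0}\ge1$. Then (1) holds because $8\lambda_j\lambda_{j+1}\le2^{a_{j+1}-b_j}$, and (2) holds because $\lambda_j\le j\le a_j+1$.

For (3), let $B'=B(t,r_j)$. Choose $y\in(2^{-a_j}\Z+2^{-b_j-1})^k$ with $\|y-F(t)\|\le2^{-a_j}=r_j/(2\lambda_j)$. By regularity, $y=F(t')$ for some $t'\in B(t,r_j/2)$. Then $B(t',\rho_j)\subseteq B'$, and $F$ maps this ball into $B(y,2^{-b_j-2})$. There every coordinate lies in $2^{-a_j}\Z+(0,2^{-b_j})$, so its digits in $I_j$ vanish.
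\end{proof}

\begin{definition}
Let $\Lambda:\N\to[1,\infty)$ be any function. A finite pattern $(f_1,\dots,f_n)$ is \emph{$\Lambda$-tame} if, for some $m\ge n$, there is a ball of radius $1/\Lambda(m)$ on which every $f_i$ is $(k,\Lambda(m))$-regular and satisfies $\|f_i\|>m$.
\end{definition}

\begin{proposition}\label{prop:closed}
Fix a schedule, a function $\Lambda$ and $n_0\in\N\cup\{\infty\}$. Then $\bigcup_{i\le n_0}\bigcup_JY_i^J$ has a perfect subset that contains every finite $\Lambda$-tame pattern with at most $n_0$ terms.
\end{proposition}

\begin{proof}
For each $m$ choose $J(m)\ge j_0$ with $\lambda_{J(m)}\ge\Lambda(m)$ and $r_{J(m)}\le1/\Lambda(m)$. Define
\[
E_m=\Big\{x\in\bigcup_{i\le\min\{m,n_0\}}Y_i^{J(m)}:\|x\|>m\Big\},\qquad E=\bigcup_m\overline{E_m}.
\]
No $E_m$ has isolated points and the union is locally finite, so $E$ is perfect. It lies in the required union because the $Y_i^J$ are closed.

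Let $(f_1,\dots,f_n)$ be $\Lambda$-tame with $n\le n_0$. Take $m$ and a ball $B$ as in the definition, and projections $\pi_i$ such that $\pi_i\circ f_i$ is $\Lambda(m)$-regular on $B$. Write $J=J(m)$. We choose balls
\begin{equation}\label{eq:nested}
B\supseteq B'_J\supseteq B_J\supseteq B'_{J+1}\supseteq B_{J+1}\supseteq\cdots,
\end{equation}
where $B_j'$ has radius $r_j$ and $B_j$ has radius $\rho_j$. If $o_j=i\le n$, we obtain $B_j$ from Lemma \ref{lem:step}(3) with $F=\pi_i\circ f_i$. All other choices are arbitrary.

Let $t$ be the common point of these balls. Every coordinate of $\pi_i(f_i(t))$ has digit $0$ throughout $S_i^J$, so $f_i(t)\in Y_i^J$. Since $\|f_i(t)\|>m$, we get $f_i(t)\in E_m$ for all $i\le n$.
\end{proof}

Lemma \ref{lem:schedule} and Proposition \ref{prop:closed}, with $n_0=\infty$, give the general theorem.

\begin{theorem}\label{thm:general}
Let $(h,g)$ be admissible and let $\Lambda:\N\to[1,\infty)$ be arbitrary. There is a perfect set $E\subseteq\R^N$ with $\cH^h(E)=\cP^g(E)=0$ that contains every finite $\Lambda$-tame pattern.
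\end{theorem}

\begin{remark}\label{rem:MY}
For $k=N$ and $g(r)=r^{N+1}$, every $h$ is allowed, and we recover \cite[Theorems 3.2 and 3.7]{MY}. In the latter theorem there are balls $B(t,1)$, with $\|t\|$ arbitrarily large, on which $f_i=\psi_i^{-1}\circ g_i$. Here $g_i$ is bilipschitz on the union of the balls, and $\psi_i^{-1}$ belongs to a fixed countable family of maps that are bilipschitz on compact sets and tend to infinity at infinity.

A diagonal argument gives non-decreasing unbounded functions $\vartheta$ and $\Theta\ge1$, depending only on that family, such that for large $\|t\|$ each $f_i$ is $\Theta(\|t\|)$-bilipschitz on $B(t,1)$ and satisfies $\|f_i\|>\vartheta(\|t\|)$ there. So the pattern is $\Lambda$-tame as soon as $\Lambda(m)\ge\Theta(s)$ whenever $\vartheta(s)<m+1$. For images, the same argument applies to the right inverses provided by the hypotheses of \cite[Theorem 3.2]{MY}.
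\end{remark}

\subsection{Small perfect sets containing any finite polynomial pattern}

A polynomial map need not be injective on large balls, which was the obstacle in \cite{MY}. For us, exponentially small balls are enough.

\begin{lemma}\label{lem:poly}
Let $P_1,\dots,P_n$ be polynomial maps on $\R^M$ of rank at least $k$, possibly with different target spaces. For all large $m$ there is a ball of radius $2^{-m}$ on which every $P_i$ is $(k,2^m)$-regular and $\|P_i\|>m$.
\end{lemma}

\begin{proof}
For each $i$ choose a projection $\pi_i$ and a $k\times k$ minor $\Delta_i$ of $D(\pi_i\circ P_i)$ that is not the zero polynomial. Choose also a non-constant coordinate of $P_i$. There is $v\in\R^M$ at which the top degree homogeneous parts of these $2n$ polynomials are all non-zero. Put $t_m=m^2v$.

For some $c>0$ and all large $m$ we have $|\Delta_i(t_m)|\ge c$ and $\|P_i(t_m)\|\ge cm^2$. The first and second derivatives of $P_i$ are $m^{O(1)}$ on $B(t_m,1)$. By Cramer's rule, $D(\pi_i\circ P_i)(t_m)$ has a right inverse $R_i$ of norm $m^{O(1)}$. On $B(t_m,2^{-m})$, both $\|D(\pi_i\circ P_i)R_i-I\|$ and $\|P_i-P_i(t_m)\|$ are therefore at most $m^{O(1)}2^{-m}$. Now apply Lemma \ref{lem:subm} with $L=2^m$.
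\end{proof}

The obstruction already appears for translations.

\begin{lemma}\label{lem:nec}
Let $n\ge1$. Suppose that $E\subseteq\R^N$ contains every pattern of translations with $n+1$ terms and that $\cH^h(E)=\cP^g(E)=0$. Then $\liminf_{r\to0}h(r)\Phi_n(r)/r^N=0$.
\end{lemma}

\begin{proof}
Let $d=(n+1)N-k$. Let $\Pi:(\R^N)^{n+1}\to\R^d$ be a linear surjection with kernel $\{((t,0),\dots,(t,0)):t\in\R^k\}$. The hypothesis says that $\Pi(E^{n+1})=\R^d$. So, with the sets of Lemma \ref{lem:cover}, there is a product $A=A_{j_1}\times\dots\times A_{j_n}$ with $|\Pi(E\times A)|>0$.

Let $U\subseteq\R^N$ have diameter at most $r\le1$, and let $0<\rho\le r$. Then $U\times A$ is covered by at most $C(r/\rho)^N\rho^{-nN}\varphi(\rho)^{-n}$ balls of radius $\rho$, and the image of each has measure at most $C\rho^d$. Taking the infimum over $\rho$, we obtain
\[
|\Pi(U\times A)|\le Cr^N/\Phi_n(r).
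\]
If the conclusion fails, the right side is at most $C'h(r)$ for all small $r$. Summing over covers of $E$ gives $|\Pi(E\times A)|\le C'\cH^h(E)=0$, a contradiction.
\end{proof}

We can now prove the main result on finite patterns.

\begin{theorem}\label{thm:main}
For dimension functions $h$ and $g$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item The pair $(h,g)$ satisfies \eqref{eq:adm}.
\item There is a perfect set $E\subseteq\R^N$ with $\cH^h(E)=\cP^g(E)=0$ that contains every finite polynomial pattern of rank at least $k$.
\item There is a set $E\subseteq\R^N$ with $\cH^h(E)=\cP^g(E)=0$ that contains every finite pattern of translations.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:poly}, every finite polynomial pattern of rank at least $k$ is $\Lambda$-tame for $\Lambda(m)=2^m$. So (i) implies (ii) by Theorem \ref{thm:general}. Clearly (ii) implies (iii), and (iii) implies (i) by Lemma \ref{lem:nec}.
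\end{proof}

For $g(r)=r^{N+1}$ the measure $\cP^g$ vanishes on $\R^N$, and $\Phi_n(r)=r^k$. This gives the following special case.

\begin{corollary}\label{cor:haus}
There is a perfect set $E\subseteq\R^N$ with $\cH^h(E)=0$ containing every finite polynomial pattern of rank at least $k$ if and only if $\liminf_{r\to0}h(r)/r^{N-k}=0$. When $k=N$ this holds for every $h$.
\end{corollary}

\begin{example}
Let $N=k=1$ and $g(r)=r\log(1/r)$ for small $r$. Then \eqref{eq:adm} says that $\liminf_{r\to0}h(r)\log^n(1/r)=0$ for all $n$. Taking $h(r)=\exp(-\sqrt{\log(1/r)})$, we get a perfect $\cP^g$-null set of Hausdorff dimension zero containing all finite patterns of non-constant polynomials. On the other hand, a $\cP^g$-null set that merely contains a translate of every finite set cannot be $\cH^h$-null for $h(r)=(\log(1/r))^{-a}$, however large $a$ is.
\end{example}

\subsection{Small perfect sets containing any pattern of a given length}

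When the number of terms is bounded, the packing dimension can be less than $N$, at the expense of the Hausdorff dimension.

\begin{theorem}\label{thm:range}
Let $n\ge2$ and $0\le s\le s^*\le N$. There is a set $E\subseteq\R^N$ with $\dim_HE\le s$ and $\dim_PE\le s^*$ containing every $n$-term polynomial pattern of rank at least $k$ if and only if
\begin{equation}\label{eq:range}
s+(n-1)s^*\ge nN-k.
\end{equation}
In that case $E$ can be taken perfect. In particular, the least possible packing dimension is $N-k/n$.
\end{theorem}

\begin{proof}
If $E$ exists, apply Lemma \ref{lem:nec} with $n-1$ in place of $n$, $h(r)=r^{s+\varepsilon}$ and $g(r)=r^{s^*+\varepsilon}$. Since $\Phi_{n-1}(r)\ge r^{k+(n-1)(s^*+\varepsilon-N)}$, we get $s+(n-1)s^*+n\varepsilon>nN-k$. Letting $\varepsilon\to0$ gives \eqref{eq:range}.

Conversely, put $\alpha=(N-s^*)/k$ and $\theta=1-(n-1)\alpha$. By \eqref{eq:range},
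\[
\theta\ge(N-s)/k\ge\alpha\ge0.
\]
For $m!\le l<(m+1)!$ let $\nu(l)\in\{1,\dots,n\}$ be congruent to $m$ modulo $n$. For each $l\ge1$, the interval $(l^3,(l+1)^3]$ contains $d_l=3l^2+3l+1$ integers. Cut it into $n$ consecutive, possibly empty, intervals of integers, so that the $i$-th has at least $\theta d_l-1$ elements if $i=\nu(l)$, and at least $\alpha d_l-1$ elements otherwise. Delete the first $l$ elements of each. If something remains of the $i$-th interval, it is a block with owner $i$.

This is a schedule, and for $i\le n$ it satisfies
\begin{equation}\label{eq:error}
\sigma_i(u)\ge\alpha u-O(u^{2/3}).
\end{equation}
Moreover $\sigma_i(u)\ge(\theta-o(1))u$ along $u=((m+1)!)^3$ with $m\equiv i\pmod n$. Lemma \ref{lem:size}, applied to powers of $r$, gives
\[
\dim_PY_i^J\le N-k\alpha=s^*,\qquad\dim_HY_i^J\le N-k\theta\le s.
\]
Now use Proposition \ref{prop:closed} with $n_0=n$ and $\Lambda(m)=2^m$, together with Lemma \ref{lem:poly}. The last assertion follows from the case $s=s^*$ and from $\dim_H\le\dim_P$.
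\end{proof}

What happens in the critical dimension depends on arithmetic.

\begin{theorem}\label{thm:endpoint}
Let $n\ge2$. There is a set $E\subseteq\R^N$ of $\sigma$-finite $(N-k/n)$-dimensional packing measure containing every $n$-term polynomial pattern of rank at least $k$ if and only if $n$ divides $k$. In that case $E$ can be taken closed.
\end{theorem}

\begin{proof}
Suppose that $n$ divides $k$, and let
\[
E=\bigcup_{m\in\N}\{x:\|x\|\ge m\text{ and at least $k/n$ coordinates of $x$ lie in }4^{-m}\Z\}.
\]
This set is closed and lies in countably many planes of dimension $N-k/n$. Given $P_1,\dots,P_n$, take a point where all the differentials have rank at least $k$. Choosing one coordinate at a time, select $k/n$ coordinates of each $P_i$ so that the $k$ selected gradients are independent at that point. These coordinates form a polynomial map $F:\R^M\to\R^k$ of rank $k$.

Lemma \ref{lem:poly}, applied to $P_1,\dots,P_n,F$, gives $m$ and a ball $B$ on which all $\|P_i\|>m$ and such that $F(B)$ contains a ball of radius $4^{-m}$. So $F(t)\in4^{-m}\Z^k$ for some $t\in B$, and then $P_i(t)\in E$ for all $i$.

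Suppose now that $n$ does not divide $k$ and that $E$ has $\sigma$-finite measure. Put $d=nN-k$. By Lemma \ref{lem:cover}, $E$ is covered by compact sets $A_j$ with $\cN(A_j,r)\le C_jr^{-d/n}$. Each product $W=A_{j_1}\times\dots\times A_{j_n}$ has finite $\cH^d$ measure.

Since $d/n$ is not an integer, a projection onto $d$ of the $nN$ coordinates keeps more than $d/n$ coordinates of some factor. It maps that factor, and hence $W$, to a Lebesgue null set. A $d$-dimensional $C^1$ submanifold is locally a graph over a coordinate $d$-plane, so it meets $W$ in an $\cH^d$-null set. Thus $W$ is purely $d$-unrectifiable.

By the Besicovitch--Federer theorem \cite[Theorem 18.1]{Mat}, a compact purely $d$-unrectifiable set of finite $\cH^d$ measure has null orthogonal projection onto almost every $d$-dimensional subspace. There are countably many $W$, so almost every $k$-dimensional subspace $V\subseteq(\R^N)^n$ has a translate that misses $E^n$. Also, almost every $V$ projects injectively to each of the $n$ factors. An affine parametrisation of such a translate is an $n$-term polynomial pattern of rank $k$ that $E$ does not contain.
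\end{proof}

\begin{remark}
For fixed $n$ we do not determine all possible pairs $(h,g)$, as Theorem \ref{thm:main} does when $n$ is unrestricted. For example, let $N=k=1$. By \eqref{eq:error} and Lemma \ref{lem:size}, one can have $\cP^g(E)=0$ for $g(r)=r^{1-1/n}\exp(-(\log(1/r))^\gamma)$ with any $\gamma>2/3$. By Theorem \ref{thm:endpoint}, this is impossible for $g(r)=r^{1-1/n}$. We do not know where the threshold lies between the two.
\end{remark}

\section{Infinite intersections and infinite patterns}

A closed set containing a translate of every countable set is all of $\R^N$, so for countable patterns we work with $F_\sigma$ sets.

\subsection{Small $F_\sigma$ sets containing any countable pattern}

There is now one more difficulty. Countably many maps need not be regular on a common ball, and we cannot interrupt the construction to look for a ball that suits the next map, because the earlier maps would miss their blocks. We use the long gaps to move away from the singular sets.

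\begin{theorem}\label{thm:countable}
Let $(h,g)$ be admissible. There is an $F_\sigma$ set $E\subseteq\R^N$ without isolated points, with $\cH^h(E)=\cP^g(E)=0$, that has the following property. If $\Omega\subseteq\R^M$ is open and the maps $f_i:\Omega\to\R^N$, $i\in\N$, satisfy $\dim_PZ_k(f_i)<M$, then $\bigcap_if_i^{-1}(E)$ is dense in $\Omega$.
\end{theorem}

\begin{proof}
Take the schedule of Lemma \ref{lem:schedule} and let $E=\bigcup_{i,J}Y_i^J$. Only the last property needs proof. Cover $\bigcup_iZ_k(f_i)$ by bounded sets $X_1,X_2,\dots$, each of upper box dimension less than $M$, and fix an ordering of the coordinate projections $\R^N\to\R^k$.

Given a ball $B\subseteq\Omega$, take $J\ge j_0$ with $r_J$ at most its radius. Starting from any $B'_J\subseteq B$, we choose balls as in \eqref{eq:nested} by two rules.
\begin{itemize}
\item Given $B_j'$, let $i=o_j$. If $\pi\circ f_i$ is $\lambda_j$-regular on $B'_j$ for some $\pi$, take the first such $\pi$ and obtain $B_j$ from Lemma \ref{lem:step}(3). Otherwise $B_j$ is arbitrary.
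\item Given $B_j$, let $l$ be the least index such that $X_l$ meets $B_j$. If $l$ exists and $B_j$ contains a ball of radius $r_{j+1}$ that misses $X_l$, let $B'_{j+1}$ be such a ball. Otherwise $B'_{j+1}$ is arbitrary.
\end{itemize}
Let $t\in B$ be the common point of the balls.

\smallskip\noindent\textbf{Claim 1.} The point $t$ belongs to no $Z_k(f_i)$.

Otherwise there is a least $l$ such that $X_l$ meets every $B_j$. For all large $j$ this is the index considered in the second rule, so every ball of radius $r_{j+1}$ inside $B_j$ meets $X_l$. Hence $B_j\subseteq X_l+B(0,2r_{j+1})$, and comparing volumes gives
\[
\cN(X_l,r_{j+1})\ge3^{-M}(\rho_j/r_{j+1})^M.
\]
Along a subsequence with $a_{j+1}/b_j\to\infty$, Lemma \ref{lem:step}(2) gives $\log\rho_j/\log r_{j+1}\to0$. So $X_l$ has upper box dimension $M$, a contradiction.

\smallskip\noindent\textbf{Claim 2.} $f_i(t)\in E$ for every $i$.

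Consider the set of projections $\pi$ for which $\pi\circ f_i$ is $\lambda_j$-regular on $B'_j$. It increases with $j$. It is eventually non-empty, by Claim 1 and because $r_j\to0$ and $\lambda_j\to\infty$. So it is constant and non-empty for $j\ge J_i$, say, and the first rule uses the same projection at all blocks $j\ge J_i$ owned by $i$. Therefore $f_i(t)\in Y_i^{J_i}$.
\end{proof}

\begin{theorem}\label{thm:analytic}
There is an $F_\sigma$ set $E\subseteq\R^N$ without isolated points, with $\cH^h(E)=\cP^g(E)=0$, containing every countable analytic pattern of rank at least $k$ if and only if \eqref{eq:adm} holds.

In particular, for every dimension function $h$, some $F_\sigma$ set $E\subseteq\R$ with $\cH^h(E)=0$ contains every countable pattern of non-constant polynomials in any number of variables.
\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{lem:nec}. For sufficiency, let $f$ be real-analytic of rank at least $k$ on a connected open set $\Omega\subseteq\R^M$. By Lemma \ref{lem:subm}, $Z_k(f)$ lies in the zero set of a minor $\Delta$ of $Df$ that is not identically zero. Every zero of $\Delta$ has finite order, so it belongs to one of the countably many smooth hypersurfaces $\{\partial^\beta\Delta=0,\ \nabla\partial^\beta\Delta\ne0\}$. Hence $\dim_PZ_k(f)\le M-1$, and Theorem \ref{thm:countable} applies. For the last assertion take $N=k=1$ and $g(r)=r^2$.
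\end{proof}

\begin{corollary}
For every dimension function $h$ there is an $F_\sigma$ set $E\subseteq\R^N$ with $\cH^h(E)=0$ such that $\bigcap_if_i(E)$ is dense for every countable family of locally bilipschitz homeomorphisms $f_i$ of $\R^N$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:countable}, with $k=N$ and $g(r)=r^{N+1}$, to the maps $f_i^{-1}$. Their singular sets are empty.
\end{proof}

The hypotheses of \cite[Theorems 4.1 and 4.4]{MY} provide a ball on which all the maps, or right inverses of them, are locally bilipschitz. So Theorem \ref{thm:countable} contains those results, and it does not need their common bound on the distortion.

\subsection{The hypotheses on the maps}

We finish with three counterexamples on the line. They apply to every Lebesgue null $F_\sigma$ set (closed, in the case of (c)). Part (a) is a variant of a standard category argument; compare \cite{BC}.

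\begin{proposition}\label{prop:limits}
Let $E=\bigcup_{j\ge1}C_j\subseteq\R$, where the $C_j$ are non-empty, compact and nowhere dense.
\begin{enumerate}[\rm(a)]
\item There are increasing $1$-Lipschitz homeomorphisms $f_1,f_2$ of $\R$ such that $E$ does not contain $(f_1,f_2)$.
\item There are increasing $C^\infty$ homeomorphisms $f_j$ of $\R$, with $f_j'>0$ outside $C_j$, such that $E$ does not contain $(\id,f_1,f_2,\dots)$.
\item If $E$ is closed, there is a real-analytic diffeomorphism $f$ of $\R$ such that $E$ does not contain $(\id,f)$.
\end{enumerate}
\end{proposition}

Thus, in the definition of regularity, the lower inclusion cannot be replaced by openness of the map. In Theorem \ref{thm:analytic}, analytic maps cannot be replaced by smooth homeomorphisms. Applying (b) to a set of Hausdorff dimension zero shows that $\dim_P$ cannot be replaced by $\dim_H$ in Theorem \ref{thm:countable}. Finally, Theorem \ref{thm:main} does not extend to all analytic maps.

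\begin{proof}
Let $C,C'\subseteq\R$ be closed and nowhere dense, and let $\varepsilon>0$. There is an increasing smooth diffeomorphism $\theta$ with $|\theta-\id|\le\varepsilon$ and $\theta(C)\cap C'=\emptyset$. To see this, cut $\R$ into a locally finite family of intervals of length at most $\varepsilon$ with endpoints outside $C$. In each interval, push the points of $C$ into a subinterval that misses $C'$, by a diffeomorphism that is the identity near the endpoints.

(a) It follows that the open sets $\{\theta:\theta(C_i)\cap C_j=\emptyset\}$ are dense in the Polish group of increasing homeomorphisms of $\R$, with the compact-open topology. By Baire's theorem, some $\theta$ satisfies $\theta(E)\cap E=\emptyset$. Put $f_1=(\id+\theta)^{-1}$ and $f_2=\theta\circ f_1$. These maps are increasing and $f_1+f_2=\id$, so both are $1$-Lipschitz. If $f_1(t)\in E$, then $f_2(t)\notin E$.

(b) It suffices to find $f_j$ with $f_j(C_j)\cap E=\emptyset$. Let $G_1,G_2,\dots$ be the bounded components of $\R\setminus C_j$; there may be finitely many. Choose smooth $\psi_l\ge0$, positive exactly on $G_l$, with $\|\psi_l\|_{C^l}\le2^{-l}$. Choose a smooth $\psi_0\ge0$, positive exactly on the two unbounded components and equal to $1$ near $\pm\infty$. For $\xi=(c,x_1,x_2,\dots)$ in the Baire space $\R\times(0,1)^\N$, put
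\[
f_\xi(t)=c+\int_{\min C_j}^t\Big(\psi_0+\sum_{l\ge1}x_l\psi_l\Big).
\]
This is an increasing smooth homeomorphism with positive derivative outside $C_j$. Its restriction to $C_j$ depends continuously on $\xi$ in the uniform norm, so each set $\{\xi:f_\xi(C_j)\cap C_i=\emptyset\}$ is open.

These sets are also dense. If we keep $x_1,\dots,x_{l_0}$ and replace the remaining $x_l$ by $0$, the image of $C_j$ becomes finite. An arbitrarily small change of $c$ moves it off $C_i$, and it stays off $C_i$ when the remaining $x_l$ are made positive and small enough. Baire's theorem now gives $f_j$.

(c) By Baire's theorem $E$ is nowhere dense, so there is an increasing smooth diffeomorphism $\theta$ with $\theta(E)\cap E=\emptyset$. The function
\[
\eta(x)=\min\{1,\ \theta'(x),\ \dist(x,E)+\dist(\theta(x),E)\}
\]
is continuous and positive. Whitney's approximation theorem \cite{Wh} gives a real-analytic $f$ with $|f-\theta|<\eta$ and $|f'-\theta'|<\eta$ everywhere. Then $f$ is a diffeomorphism of $\R$. For $x\in E$ we have $|f(x)-\theta(x)|<\dist(\theta(x),E)$, so $f(x)\notin E$.
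\end{proof}

\begin{thebibliography}{99}

\bibitem{BJLPS} S. Bates, W. B. Johnson, J. Lindenstrauss, D. Preiss and G. Schechtman, Affine approximation of Lipschitz functions and nonlinear quotients, Geom. Funct. Anal. 9 (1999).

\bibitem{BL} V. Bergelson and A. Leibman, Polynomial extensions of van der Waerden's and Szemer\'edi's theorems, J. Amer. Math. Soc. 9 (1996).

\bibitem{BC} M. Boshernitzan and J. Chaika, A dichotomy for the stability of arithmetic progressions, Proc. Amer. Math. Soc. 144 (2016).

\bibitem{BY} A. Burgin and C. H. Yip, The Erd\H{o}s similarity problem for polynomials and analytic maps, arXiv:2611.19824.

\bibitem{CKVW} C. Cowen-Breen, E. Karangozishvili, N. Varadarajan and T. Wang, Pattern problems related to the arithmetic Kakeya conjecture, arXiv:2011.07056.

\bibitem{DMT} R. O. Davies, J. M. Marstrand and S. J. Taylor, On the intersections of transforms of linear sets, Colloq. Math. 7 (1960).

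\bibitem{EK} P. Erd\H{o}s and S. Kakutani, On a perfect set, Colloq. Math. 4 (1957).

\bibitem{How} J. D. Howroyd, On Hausdorff and packing dimension of product spaces, Math. Proc. Cambridge Philos. Soc. 119 (1996).

\bibitem{Kel} T. Keleti, Construction of one-dimensional subsets of the reals not containing similar copies of given patterns, Anal. PDE 1 (2008).

\bibitem{KNS} T. Keleti, D. T. Nagy and P. Shmerkin, Squares and their centers, J. Anal. Math. 134 (2018); arXiv:1408.1029.

\bibitem{KMY} P. Kosenko, J. M. Medina and A. Yavicoli, Point configurations in Brownian traces, arXiv:2610.04000.

\bibitem{Mat} P. Mattila, Geometry of Sets and Measures in Euclidean Spaces, Cambridge University Press, 1995.

\bibitem{MY} U. Molter and A. Yavicoli, Small sets containing any pattern, Math. Proc. Cambridge Philos. Soc. 168 (2020); arXiv:1610.03804. Numbering refers to the arXiv version.

\bibitem{Sch} W. M. Schmidt, On badly approximable numbers and certain games, Trans. Amer. Math. Soc. 123 (1966).

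\bibitem{SS} P. Shmerkin and V. Suomala, Patterns in random fractals, Amer. J. Math. 142 (2020); arXiv:1703.09553.

\bibitem{Sz} E. Szemer\'edi, On sets of integers containing no $k$ elements in arithmetic progression, Acta Arith. 27 (1975).

\bibitem{Th} R. Thornton, Cubes and their centers, Acta Math. Hungar. 152 (2017).

\bibitem{Tr} C. Tricot, Two definitions of fractional dimension, Math. Proc. Cambridge Philos. Soc. 91 (1982).

\bibitem{Wh} H. Whitney, Analytic extensions of differentiable functions defined in closed sets, Trans. Amer. Math. Soc. 36 (1934).

\bibitem{Yav} A. Yavicoli, Patterns in thick compact sets, Israel J. Math. 244 (2021); arXiv:1910.10057.

\end{thebibliography}

\end{document}
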